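\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\N{{\mathbb N}}
\def\KX{{K\langle X \rangle}}
\def\w{{\mathrm{w}}}
\def\lm{{\mathrm{lm}}}
\def\lcm{{\mathrm{lcm}}}
\def\spoly{{\mathrm{spoly}}}
\def\Gr{Gr\"obner}

\begin{document}

\title[The skew letterplace correspondence]
{The skew letterplace correspondence without S-polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this note we give an elementary proof of the correspondences, due to
La Scala and Levandovskyy, that link graded ideals of a skew polynomial ring
$S = P[s;\sigma]$ to graded $\sigma$-invariant ideals of the commutative
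polynomial ring $P$ and to graded ideals of the free associative algebra.
Generating sets and \Gr\ bases are transferred by setting variables to zero
and extracting coefficients. The proof uses neither S-polynomials nor
reduction, and the hypothesis that $\sigma$ is compatible with divisibility
turns out to be superfluous. It also avoids a factorization lemma of the
original argument which does not hold as stated.
\end{abstract}

\maketitle

\section{Introduction}

Let $F = \KX$ be a free associative algebra. A word $x_{i_1}\cdots x_{i_d}$
can be recorded as a commutative monomial $x_{i_1}(1)\cdots x_{i_d}(d)$, in
which every letter carries its place. This device goes back to \cite{Fe,DRS}.
La Scala and Levandovskyy used it in \cite{LSL1} to compute homogeneous \Gr\
bases of $F$ from shift-invariant ideals of a commutative polynomial ring $P$.
\Gr\ bases of invariant ideals are also studied in algebraic statistics
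\cite{BD} and in difference algebra \cite{GLS,LS2}.

In \cite{LSL2} the same authors explained their method through the skew
polynomial ring $S = P[s;\sigma]$. Their main result has two parts. First, for
an abstract monomial endomorphism $\sigma$ admitting a weight function, the
proper graded invariant ideals of $P$ correspond bijectively to certain graded
ideals of $S$, and \Gr\ bases pass in both directions (Propositions 5.12, 5.18
and 5.19 of the arXiv version, whose numbering we follow). Second, when
$\sigma$ is the shift of places, $F$ embeds in $S$, and a graded ideal of $F$
is recovered from its extension, together with a generating set or a \Gr\
basis, by intersecting with $F$ (Propositions 6.2, 6.5 and 6.6). The two parts
combine to give the correspondence of \cite{LSL1}, which was later extended to
non-graded ideals \cite{LS1} and to modules \cite{LS3}.

The proof of the first part in \cite{LSL2} passes through Buchberger's
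criterion for modules of infinite rank, a version of this criterion up to the
action of $\sigma$, and weight estimates for \Gr\ representations of
S-polynomials. For this reason $\sigma$ is required to preserve least common
multiples. We replace that whole chain by the extraction of one coefficient,
and the requirement disappears. The argument given there for the second part
is brief, but it rests on \cite[Lemma 6.4]{LSL2}, which fails for factors that
skip a place (Example \ref{gap}). We observe that a skipped place cuts a word
in two, so that such factors only contribute consequences of relations of
lower degree. An induction on the degree then treats generating sets and \Gr\
bases in the same way.

In Section 2 we describe a graded ideal of $S$ by a sequence of ideals of $P$.
The two parts of the main result are Theorem \ref{skew} in Section 3 and
Theorem \ref{free} in Section 4, and they are combined in Section 5. These
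four sections use only linear algebra. In Section 6 we add the classical
commutative theory to recover the computational consequences. Sections 7 and 8
contain examples and conclusions.

\section{Graded ideals of skew polynomial rings}

Let $K$ be a field and $P = K[Y]$ a commutative polynomial ring in a countable
set of variables. Let $\sigma$ be an injective $K$-algebra endomorphism of $P$
sending monomials to monomials, and put $\Sigma = \{\sigma^i\mid i\geq 0\}$.
The ring $S = \bigoplus_{d\geq 0} P s^d$ is defined by the rule
$s f = \sigma(f) s$. Its {\em monomials} are the elements $m s^d$ with $m$ a
monomial of $P$, and the elements of $P s^d$ are called
{\em $s$-homogeneous}. Let $\pi:S\to P$ be the linear map $f s^d\mapsto f$.

We fix a {\em monomial ordering} $\prec$ of $S$, that is, a well-ordering of
its monomials which is preserved by multiplication on both sides. For
monomials $m,n\in P$ we then have $m\prec n$ if and only if
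$m s^d\prec n s^d$. As $s m = \sigma(m) s$, the map $\sigma$ is strictly
increasing on monomials. Hence leading monomials satisfy
\[
\lm(f s^d) = \lm(f) s^d,\qquad \lm(\sigma(f)) = \sigma(\lm(f))
\qquad (0\neq f\in P).
\]
Any monomial ordering of $P$ for which $\sigma$ is strictly increasing extends
to $S$, by comparing the exponents of $s$ first.

Ideals are two-sided, and a {\em basis} of an ideal is a set of non-zero
generators. We write $\lm(G)$ for the set of leading monomials of the non-zero
elements of a set $G$. A subset $G\subset J\setminus\{0\}$ is a
{\em \Gr\ basis} of an ideal $J$ if $\lm(J)$ lies in the ideal generated by
$\lm(G)$. If $I\subset P$ is a $\Sigma$-invariant ideal, then $G$ is a
{\em (\Gr) $\Sigma$-basis} of $I$ if
$\Sigma\cdot G = \bigcup_i\sigma^i(G)$ is a (\Gr) basis of $I$.

\begin{definition}
For a set $G$ of $s$-homogeneous elements and $d\geq 0$, put
\[
G[d] = \{\sigma^i(g)\mid g s^j\in G,\ i\geq 0,\ i+j\leq d\}\subset P.
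\]
\end{definition}

The next lemma is a degreewise form of \cite[Propositions 2.3 and 3.13]{LSL2}.
The one after it is folklore.

\begin{lemma}
\label{slice}
Let $J = \bigoplus_d L_d s^d$ be a graded ideal of $S$ and let $G\subset J$
consist of $s$-homogeneous elements. Then $G$ is a basis (resp.~\Gr\ basis) of
$J$ if and only if $G[d]$ is a basis (resp.~\Gr\ basis) of the ideal
$L_d\subset P$ for every $d$.
\end{lemma}

\begin{proof}
For $p,g,q\in P$ we have
$(p s^i)(g s^j)(q s^k) = p\,\sigma^{i+j}(q)\,\sigma^i(g)\, s^{i+j+k}$.
So the ideal generated by $G$ has component $\langle G[d]\rangle s^d$ in
degree $d$. Likewise, the ideal generated by $\lm(G)$ has component
$\langle \lm(G[d])\rangle s^d$, while $\lm(J) = \bigcup_d \lm(L_d) s^d$.
\end{proof}

\begin{lemma}
\label{coef}
Let $Q\subset P$ be the subalgebra generated by some of the variables, and let
$N$ be an ideal of $Q$. Every monomial in $\lm(PN)$ is a multiple of one in
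$\lm(N)$.
\end{lemma}

\begin{proof}
View $0\neq f\in PN$ as a polynomial in the remaining variables. Its
coefficients lie in $N$. Write $\lm(f) = u v$, with $u\in Q$ and $v$ in the
remaining variables. Then the coefficient of $v$ has leading monomial $u$.
\end{proof}

\section{$\Sigma$-invariant ideals and their skew analogues}

\begin{definition}
A {\em weight function} assigns to each variable $y$ a number $\w(y)\in\N$, in
such a way that $\w(\sigma(y)) = \w(y) + 1$. Here the weight of a monomial is
the largest weight of its variables, and $\w(1) = -\infty$. A polynomial
$f\neq 0$ is {\em $\w$-homogeneous} if all its monomials have the same weight
$\w(f)$. An ideal is {\em $\w$-graded} if it is spanned by such polynomials.
\end{definition}

Fix a weight function and a $\w$-graded $\Sigma$-invariant ideal
$I\subsetneq P$. A $\w$-homogeneous $f\in I$ is not constant, so we may put
$\xi(f) = f s^{\w(f)}$. The ideal $I^S\subset S$ generated by these elements
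is the {\em skew analogue} of $I$.

\begin{theorem}
\label{skew}
With this notation the following hold.
\begin{itemize}
\item[(i)] $\pi(I^S) = I$. Hence $I\mapsto I^S$ is a bijection from the proper
$\w$-graded $\Sigma$-invariant ideals of $P$ onto their skew analogues.
\item[(ii)] If $G$ is a $\w$-homogeneous $\Sigma$-basis (resp.~\Gr\
$\Sigma$-basis) of $I$, then $\xi(G)$ is a basis (resp.~\Gr\ basis) of $I^S$.
\item[(iii)] If $G$ is an $s$-homogeneous basis (resp.~\Gr\ basis) of $I^S$,
then $\pi(G)$ is a $\Sigma$-basis (resp.~\Gr\ $\Sigma$-basis) of $I$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $Q_d$ be the subalgebra generated by the variables of weight at most $d$,
and put $N_d = I\cap Q_d$. Write $I^S = \bigoplus_d L_d s^d$. By Lemma
\ref{slice}, $L_d$ is generated by the $\sigma^i(f)$ with $f\in I$
$\w$-homogeneous and $i + \w(f)\leq d$. These elements lie in $N_d$ and span
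it, so
\[
L_d = P N_d.
\]
Thus the $L_d$ form an ascending chain with union $I$, which gives (i). It
also gives (iii), by Lemma \ref{slice}, because
$\bigcup_d G[d] = \Sigma\cdot\pi(G)$.

For (ii), the set $B = \xi(G)[d]$ consists of the elements of $\Sigma\cdot G$
of weight at most $d$, and we must show that it is a basis (resp.~\Gr\ basis)
of $P N_d$. In the first case, write $f\in N_d$ as a combination of elements
of $\Sigma\cdot G$ and set all variables of weight greater than $d$ to zero.
This fixes $f$ and the elements of $B$ and kills the rest of $\Sigma\cdot G$,
so $f\in\langle B\rangle$. In the second case, each $u\in\lm(N_d)$ is
divisible by $\lm(b)$ for some $b\in\Sigma\cdot G$, and $b\in B$ because
$\w(b) = \w(\lm(b))\leq\w(u)\leq d$. Now apply Lemma \ref{coef}.
\end{proof}

\section{The free algebra inside $S$}

Let $X$ be a finite or countable set and let $F = \KX = \bigoplus_d F_d$ be
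graded by word length. In this section and the next, the variables of $P$ are
the symbols $x(j)$ with $x\in X$ and $j\geq 1$, and $\sigma(x(j)) = x(j+1)$.
We call $j$ the {\em place} of $x(j)$. The {\em multidegree} of a monomial
records how often each place occurs in it. If all monomials of $g\in P$ have
the same multidegree, then $g$ and the elements $g s^j$ are called
{\em multi-homogeneous}.

The algebra homomorphism $\iota:F\to S$, $x\mapsto x(1)s$, satisfies
\[
\iota(x_{i_1}\cdots x_{i_d}) = x_{i_1}(1)\cdots x_{i_d}(d)\, s^d.
\]
Distinct words go to distinct monomials. Hence $\iota$ is injective and
$\prec$ induces a monomial ordering of $F$. The map $\iota' = \pi\iota$
preserves the ordering of words of length $d$. It identifies $F_d$ with the
multigraded component $V_d\subset P$ in which the places $1,\ldots,d$ occur
once each and no other place occurs.

Fix a graded ideal $I = \bigoplus_d I_d$ of $F$, and let
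$J = \bigoplus_d L_d s^d$ be its {\em extension}, the ideal of $S$ generated
by $\iota(I)$.

\begin{definition}
A {\em block} is a polynomial $\sigma^a(\iota'(h))$ with $a\geq 0$ and
$0\neq h\in I_n$. It {\em occupies} the places $a+1,\ldots,a+n$. For
$1\leq k\leq d$ we put
\[
D_{d,k} = I_{k-1} F_{d-k+1} + F_k I_{d-k}\subset I_d.
\]
\end{definition}

By Lemma \ref{slice}, $L_d$ is generated by the blocks with $a+n\leq d$. Note
that $D_{d,k}$ lies in the ideal generated by $I_0,\ldots,I_{d-1}$. The first
assertion below is obtained by the usual letterplace computation, as in
\cite[Proposition 4.3]{LS3}.

\begin{lemma}
\label{blocks}
Let $f\in F_d$ and suppose that $\iota'(f)$ lies in the ideal generated by
some set of blocks. Then $f\in I$. If a place $k\leq d$ is occupied by none of
these blocks, then $f\in D_{d,k}$.
\end{lemma}

\begin{proof}
Write $\iota'(f)$ as a linear combination of monomial multiples
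$m\,\sigma^a(\iota'(h))$ of the given blocks, where $h\in I_n$. They are
multi-homogeneous, so we may discard those outside $V_d$. In each remaining
one, $m$ fills exactly the places $1,\ldots,a$ and $a+n+1,\ldots,d$. The
multiple is therefore $\iota'(u h v)$ for words $u,v$ of lengths $a$ and
$d-a-n$, and $u h v\in I$. If the block does not occupy $k$, then $a+n<k$ or
$a\geq k$, and $u h v$ lies in $I_{k-1}F_{d-k+1}$ or in $F_k I_{d-k}$
respectively.
\end{proof}

\begin{lemma}
\label{either}
Let $g s^j\in J$ be multi-homogeneous and let $0\neq f\in F_d$. Suppose that
$\iota'(f) = m\,\sigma^i(g)$, where $m$ is a monomial and $i+j\leq d$. Then
$\iota(f) = g s^j$, or $f\in D_{d,k}$ for some $k$.
\end{lemma}

\begin{proof}
Since $g\in L_j$, the polynomial $\sigma^i(g)$ is a linear combination of
monomial multiples of blocks occupying only places among $i+1,\ldots,i+j$.
Keep only the multiples that have the multidegree of $\sigma^i(g)$. If their
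blocks leave some place $k\leq d$ unoccupied, then $f\in D_{d,k}$ by Lemma
\ref{blocks}. Otherwise the places $1,\ldots,d$ all lie among
$i+1,\ldots,i+j$ and all occur in $\sigma^i(g)$. This forces $i = 0$, $j = d$
and $m = 1$.
\end{proof}

The last lemma is a version for words of the familiar fact that initial ideals
add up for ideals in disjoint sets of variables (compare
\cite[Lemma 2.8]{CDRV}).

\begin{lemma}
\label{cut}
Every word in $\lm(D_{d,k})$ has a proper prefix or a proper suffix in
$\lm(I)$.
\end{lemma}

\begin{proof}
Let $f\in D_{d,k}$ have leading word $u x v$, where $x$ is the $k$-th letter,
and suppose that $u,v\notin\lm(I)$. Then $u$ is not in the span of $I_{k-1}$
and the words $u'\prec u$ of length $k-1$. Choose a linear form $\lambda$ on
$F_{k-1}$ which vanishes on this span and has $\lambda(u) = 1$. Choose $\mu$
on $F_{d-k}$ in the same way for $v$. Define a linear form $\varphi$ on $F_d$
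by $\varphi(u' x v') = \lambda(u')\mu(v')$ on the words whose $k$-th letter is
$x$, and by zero on the other words. Then $\varphi$ vanishes on $D_{d,k}$. It
also vanishes on all words smaller than $u x v$, since $u' x v'\prec u x v$
implies $u'\prec u$ or $v'\prec v$. So $\varphi(f)$ is both zero and the
leading coefficient of $f$, a contradiction.
\end{proof}

\begin{theorem}
\label{free}
We have $\iota^{-1}(J) = I$, so that extension is a bijection from the graded
ideals of $F$ onto their extensions in $S$. If $G$ is a multi-homogeneous
basis (resp.~\Gr\ basis) of $J$, then $H = \iota^{-1}(G\cap\iota(F))$ is a
homogeneous basis (resp.~\Gr\ basis) of $I$.
\end{theorem}

\begin{proof}
The equality follows from Lemma \ref{blocks}, and it shows that $H$ consists
of homogeneous elements of $I$. We treat $I_d$ by induction on $d$.

Let $G$ be a basis. By Lemma \ref{slice}, each element of $\iota'(I_d)$ is a
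linear combination of monomial multiples $m\,\sigma^i(g)$ with $g s^j\in G$
and $i+j\leq d$. We may keep only those in $V_d$. By Lemma \ref{either}, each
of them is $\iota'(f)$ with $f\in H$ or $f\in D_{d,k}$ for some $k$. By
induction, $D_{d,k}$ lies in the ideal generated by $H$, and hence so does
$I_d$.

Let $G$ be a \Gr\ basis and let $w\in\lm(I_d)$. By Lemma \ref{slice},
$\iota'(w)$ is the leading monomial of one such multiple $m\,\sigma^i(g)$.
Being multi-homogeneous, this multiple lies in $V_d$, so it is $\iota'(f)$
with $\lm(f) = w$. Again $f\in H$ or $f\in D_{d,k}$ for some $k$. In the first
case $w\in\lm(H)$. In the second, Lemma \ref{cut} shows that $w$ is a multiple
of a shorter word in $\lm(I)$, and so, by induction, of a word in $\lm(H)$.
\end{proof}

\section{Letterplace ideals of $P$}

Suppose now that $I\neq F$, and put $V = \iota'(F)$. The {\em letterplace
analogue} of $I$ is the ideal $I'\subsetneq P$ generated by all blocks. It is
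$\Sigma$-invariant and multigraded, hence $\w$-graded for the weight function
$\w(x(j)) = j$. We obtain the correspondence of \cite{LSL1} by composing the
two theorems, as is done in \cite[Section 7]{LSL2}.

\begin{corollary}
\label{letter}
We have $J = (I')^S$, and the map $I\mapsto I'$ is injective. If $G$ is a
multi-homogeneous $\Sigma$-basis (resp.~\Gr\ $\Sigma$-basis) of $I'$, then
$\iota'^{-1}(G\cap V)$ is a homogeneous basis (resp.~\Gr\ basis) of $I$.
\end{corollary}

\begin{proof}
The elements $\iota'(h)$ with $0\neq h\in I_n$ form a $\w$-homogeneous
$\Sigma$-basis of $I'$, and $\xi(\iota'(h)) = \iota(h)$. So $J = (I')^S$ by
Theorem \ref{skew}(ii). Thus $I'$ determines $J$, which determines $I$. By the
same result, $\xi(G)$ is a multi-homogeneous basis (resp.~\Gr\ basis) of $J$.
Since $\xi(G)\cap\iota(F) = \xi(G\cap V)$, Theorem \ref{free} gives the last
claim.
\end{proof}

\section{Truncation and Buchberger's criterion}

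The correspondences are now proved. We turn to their computational
consequences, beginning with the finiteness statements of
\cite[Propositions 4.7 and 5.20]{LSL2}.

\begin{proposition}
Suppose that a graded ideal $J\subset S$ as in Section 2 is given by an
$s$-homogeneous basis with finitely many elements of $s$-degree at most $d$.
Then $J$ has an $s$-homogeneous \Gr\ basis with finitely many elements of
$s$-degree at most $d$, and these can be computed in finitely many steps. The
same holds for proper $\w$-graded $\Sigma$-invariant ideals of $P$, with
$\w$-homogeneous $\Sigma$-bases and weight, and for graded ideals of $F$, with
homogeneous bases and degree.
\end{proposition}

\begin{proof}
For $e\leq d$, Lemma \ref{slice} gives a finite basis of $L_e$. Apply the
ordinary Buchberger algorithm to it in the finitely many variables that occur.
By Lemma \ref{coef}, the output $B_e$ is a \Gr\ basis of $L_e$. The sets
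$B_e s^e$, together with all non-zero $s$-homogeneous elements of $J$ of
degree greater than $d$, form a \Gr\ basis of $J$.

The algorithm only multiplies by terms and subtracts polynomials with equal
leading monomials, so it preserves $\w$-homogeneity and multi-homogeneity. For
$I\subset P$, take $J = I^S$ with the basis given by Theorem \ref{skew}(ii).
As $N_d\subset L_d\subset I$, the set $B_d$ and the $\w$-homogeneous elements
of $I$ of weight greater than $d$ form a \Gr\ $\Sigma$-basis. For
$I\subset F$, take the extension $J$, use only multi-homogeneous elements in
degrees greater than $d$, and apply Theorem \ref{free}.
\end{proof}

A {\em \Gr\ representation} of $f\in P$ with respect to $B\subset P$ is an
expression $f = \sum_l p_l b_l$ with $b_l\in B$ and
$\lm(p_l b_l)\preceq\lm(f)$; the sum is empty if $f = 0$. Buchberger's
criterion says that a basis $B$ of an ideal of $P$ is a \Gr\ basis if and only
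if the S-polynomial $\spoly(b,b')$ has such a representation for all
$b,b'\in B$ (see \cite[Proposition 1.13]{IY} for countably many variables).
The product criterion says that one exists whenever $\lm(b)$ and $\lm(b')$ are
coprime. From these commutative facts we deduce the test on which the
letterplace algorithms of \cite{LSL1,LSL2} rest. The idea of disregarding
repeated places appears also in \cite[Section 4]{LS3}.

\begin{proposition}
\label{test}
Let $H$ be a homogeneous basis of a graded ideal $I\subsetneq F$ and put
$G = \iota'(H)$. Suppose that $\spoly(f,\sigma^i(g))$ has a \Gr\
representation with respect to $\Sigma\cdot G$ whenever $f,g\in G$, $i\geq 0$
and $\lcm(\lm(f),\sigma^i(\lm(g)))\in V$. Then $H$ is a \Gr\ basis of $I$.
\end{proposition}

\begin{proof}
Since $\iota'(u h v)$ is a multiple of a shift of $\iota'(h)$ for $h\in H$ and
words $u,v$, the set $G$ is a $\Sigma$-basis of $I'$. Enlarge it to $G'$ by
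adding all non-zero multi-homogeneous elements of $I'$ in which some place is
repeated. Consider two elements of $\Sigma\cdot G'$. If the least common
multiple of their leading monomials repeats a place, their S-polynomial is
zero or belongs to $G'$. Otherwise they are blocks $\sigma^a(f),\sigma^b(g)$
with $f,g\in G$ and, say, $a\leq b$. If they occupy disjoint places, the
product criterion applies. If not, they occupy together an interval starting
at $a+1$. Then the hypothesis applies to $f$ and $\sigma^{b-a}(g)$, and we
shift the resulting representation by $\sigma^a$. Thus $G'$ is a \Gr\
$\Sigma$-basis of $I'$. As $G'\cap V = G$, Corollary \ref{letter} concludes
the proof.
\end{proof}

\begin{remark}
In the setting of Section 2, assume that the monomials $\sigma(y)$, $y\in Y$,
are pairwise coprime. This is the compatibility with divisibility required in
\cite{LSL2}, and it makes $\sigma$ commute with least common multiples and
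hence with S-polynomials. Let $G$ be an $s$-homogeneous basis of an ideal of
$S$. We have $\sigma^a(G[e])\subset G[d]$ for $a+e\leq d$. So, to verify
Buchberger's criterion for every $G[d]$, it suffices to test
$\spoly(f,\sigma^i(g))$ against $G[\max(k,i+j)]$, for $f s^k, g s^j\in G$ and
$i\geq 0$. With Lemma \ref{slice} this is the two-sided $\Sigma$-criterion
\cite[Proposition 4.5]{LSL2}, obtained by essentially its original argument.
\end{remark}

\section{Examples}

\begin{example}
Theorem \ref{skew} covers endomorphisms excluded in \cite{LSL2}. Let
$P = K[y_0,y_1,\ldots]$, $\sigma(y_j) = y_j y_{j+1}$ and $\w(y_j) = j$. Encode
a monomial $\prod_j y_j^{a_j}$ as $\sum_j a_j t^j$. The lexicographic ordering
with $y_0\prec y_1\prec\cdots$ compares two monomials by the sign of the
leading coefficient of the difference of their codes. Since $\sigma$
multiplies codes by $1+t$, it is strictly increasing. However, $\sigma(y_0)$
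and $\sigma(y_1)$ have the common factor $y_1$.
\end{example}

\begin{example}
\label{gap}
According to \cite[Lemma 6.4]{LSL2}, if a product of three multi-homogeneous
elements of $S$ lies in $\iota(F)$, then so does each factor. For
$X = \{x,y,z\}$, however,
\[
\iota(xyz) = y(2)\cdot\bigl(x(1)z(3)s^3\bigr)\cdot 1.
\]
The middle factor belongs to the extension of $I = \langle x\rangle$ but not
to $\iota(F)$. This is the second alternative of Lemma \ref{either}: place $2$
is skipped, and $xyz\in D_{3,2}$.
\end{example}

\begin{example}
The \Gr\ statement of Corollary \ref{letter} has no converse. Take the
lexicographic ordering with $x(1)\prec y(1)\prec z(1)\prec x(2)\prec\cdots$
and $H = \{zy - x^2, zx\}$. The only pairs to test in Proposition \ref{test}
consist of equal elements or have coprime leading monomials, so $H$ is a \Gr\
basis of the ideal $I$ it generates. But $I'$ contains
\[
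y(2)\,\iota'(zx) - x(2)\,\iota'(zy - x^2) = x(1)x(2)^2,
\]
which does not involve $z$. Hence $\iota'(H)$ is not a \Gr\ $\Sigma$-basis of
$I'$.
\end{example}

\section{Conclusions}

Both correspondences come from separating the variables of $P$. Separating
small weights from large ones relates $P$ to $S$, and separating the places on
the two sides of an unoccupied place relates $S$ to $F$. Sections 2--5 do not
even use that $\prec$ is a well-ordering. S-polynomials are needed only to
compute the bases, and compatibility of $\sigma$ with divisibility serves only
to reduce their number.

\end{document}
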